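\documentclass[11pt,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\tS}{\widetilde S}
\newcommand{\supp}{\operatorname{supp}}

\title{The Snapshot Problem on Complete Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which families $(f_t)_{t\in T}$ of smooth functions on a complete connected Riemannian manifold $M$ are the snapshots of a smooth solution of the wave equation with a real potential. Here $T$ is an arbitrary set of times. We describe these families exactly. If $M$ is noncompact and $T$ has at least three points, we show that the natural compatibility conditions are sufficient if and only if $T$ is not a Liouville set, whatever the metric and the potential. This was known for three times on Euclidean spaces and noncompact symmetric spaces. For finite $T$ we also find the exact loss of derivatives. For two snapshots the geometry does matter: we characterize solvability by quasimodes, and show that the set of exceptional times is either empty, or residual and of Hausdorff dimension zero. Finally, we treat compact manifolds.
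\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complete Riemannian manifold of dimension $n$ without boundary, let $V$ be a real-valued $C^\infty$ function on $M$, and put $P=-\Delta+V$. We study the equation
\begin{equation}\label{E:wave}
\frac{\partial^2u}{\partial t^2}+Pu=0,\qquad u\in C^\infty(M\times\R).
\end{equation}
Nothing is assumed about the curvature or topology of $M$, or about the growth of $V$ or $u$. A solution is called a \emph{wave}, and $u_t=u(\cdot,t)$ is its \emph{snapshot} at time $t$. The wave with initial position $f$ and initial velocity $g$ is
\begin{equation}\label{E:cauchy}
u_t=S_t'f+S_tg,
\end{equation}
where, formally, $S_t=\sin(t\sqrt P)/\sqrt P$ and $S_t'=\cos(t\sqrt P)$.

Let $T\subset\R$ have at least two points. We call a family $(f_t)_{t\in T}$ of smooth functions \emph{realizable} if some wave has $u_t=f_t$ for all $t\in T$. A realizable family is always \emph{compatible}, in the sense that
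\begin{equation}\label{E:compat}
S_{c-b}f_a+S_{a-c}f_b+S_{b-a}f_c=0\qquad(a,b,c\in T).
\end{equation}
For two times this condition is empty. The snapshot problem is to decide whether the converse holds and, when it does not, to identify the realizable families.

John \cite{John} showed that two snapshots of a wave in $\R^3$ can be prescribed at will. Gonzalez, Wang, Kakehi and Christensen \cite{GWKC} extended this to $\R^n$, and to the shifted wave equation on symmetric spaces of noncompact type. Their main theorem concerns $T=\{0,1,\alpha\}$ on these spaces: for irrational $\alpha$, every compatible triple is realizable if and only if $\alpha$ is not a Liouville number. They also treated rational $\alpha$, and two snapshots on spheres. Their proofs rest on the Fourier transform and on Ehrenpreis' division theory. Analogous results have since been obtained for the Euler--Poisson--Darboux equation \cite{EPD} and for two and three snapshots on homogeneous trees \cite{Trees}.

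Small denominators appeared in such problems long before, in the work of Bourgin and Duffin \cite{BD} on the vibrating string. Vest \cite{Vest} used Diophantine approximation to estimate the initial data of a string by its positions at different instants. The link between non-Liouville numbers and B\'ezout identities for entire functions goes back to Petersen and Meisters \cite{PM}. In another direction, Pesenson \cite{Pes} reconstructs bandlimited solutions of abstract equations from infinitely many equally spaced samples.

Our aim is to remove from the main theorem of \cite{GWKC} both the restriction on the space and the restriction on the number of times.

Section 2 contains the tool that replaces the Fourier transform on $M$, an inversion formula obtained from a Fourier series in time. It leads to Theorem \ref{T:range}, which describes the realizable families for every $M$ and every $T$. This includes the Liouville case, where \cite{GWKC} showed that compatibility is not enough.

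Section 3 deals with two snapshots on a noncompact manifold. By Theorem \ref{T:two}, snapshots at times $0$ and $\tau$ can be prescribed freely if and only if $P$ has no localized quasimodes of infinite order at the frequencies $\pi k/\tau$. Theorem \ref{T:dichotomy} shows that this holds for all $\tau$ outside a set of Hausdorff dimension zero, and for all $\tau$ if $M$ is nontrapping. On the other hand, John's theorem can fail for a residual set of times after a compactly supported change of the metric of $\R^2$.

The main result, Theorem \ref{T:main}, is in Section 4. \emph{If $M$ is noncompact and $T$ has at least three points, then every compatible family is realizable if and only if $T$ is not a Liouville set.} (See Definition \ref{D:liouville}.) The set $T$ may be infinite, even uncountable. In view of Section 3 it is notable that the geometry of $M$ plays no role. The reason is that, however much trapping there may be, Poincar\'e recurrence supplies geodesics that pass through a given ball and leave a given compact set in both directions. Theorem \ref{T:commensurable} gives the correct conditions for commensurable times, and Theorem \ref{T:loss} gives the exact loss of derivatives for finite $T$.

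Section 5 completes the classification with the easier case of compact manifolds, where the answer depends on the spectrum of $P$.

\emph{Notation.} We write $\E(M)$ for the Fr\'echet space $C^\infty(M)$ and $\D(M)$ for $C_c^\infty(M)$. Unmarked norms are $L^2$ norms. If $\omega_j\to\infty$, then $a_j=O(\omega_j^{-\infty})$ means that $a_j=O(\omega_j^{-N})$ for every $N$. For elements of $\E(M)$, such estimates are meant in each continuous seminorm. We put $\tS_t(z)=\sin(tz)/z$.

\section{Wave Propagators and Realizable Families}

Closed balls in $M$ are compact, and \eqref{E:wave} propagates at unit speed. Hence the Cauchy problem has a unique solution for all smooth data, the solution depends continuously on the data in the $C^\infty$ topologies, and $u_t(x)$ depends only on the data near the closed ball of radius $|t|$ about $x$. (See \cite[\S3.2]{BGP} for compactly supported data, and use a partition of unity.) In particular, $\{S_t:|t|\le R\}$ is equicontinuous on $\E(M)$ for each $R$.

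Every compact set $K\subset M$ has a neighborhood which embeds isometrically as an open subset of a compact manifold $\widehat M$ without boundary. To see this, double a large smooth domain and smooth the metric away from $K$. Choose a smooth real potential on $\widehat M$ that agrees with $V$ near $K$, and let $\widehat P$ be the resulting operator. We call $(\widehat M,\widehat P)$ a \emph{compact model} of $K$. By finite propagation speed, identities between propagators can be checked on compact models, where they follow from the spectral theorem. Thus $P$ and all the $S_t$ and $S_t'$ commute, and
\begin{equation}\label{E:trig}
S_{t-s}=S_tS_s'-S_t'S_s,\qquad S_{p\tau}=U_{p-1}(S_\tau')\,S_\tau\quad(p\in\Z).
\end{equation}
Here $U_{p-1}$ is the Chebyshev polynomial defined by $U_{p-1}(\cos\theta)=\sin p\theta/\sin\theta$.

After a translation in time we may, and always will, assume that $0\in T$ and that $T$ contains a positive number. Put $v_t=f_t-S_t'f_0$. By \eqref{E:cauchy}, the waves with snapshots $(f_t)$ correspond bijectively to the solutions $g\in\E(M)$ of
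\begin{equation}\label{E:system}
S_tg=v_t\qquad(t\in T).
\end{equation}
By \eqref{E:trig}, condition \eqref{E:compat} is equivalent to
\begin{equation}\label{E:compat2}
S_sv_t=S_tv_s\qquad(s,t\in T).
\end{equation}

Fix $\tau>0$ and let $\lambda_k=\pi k/\tau$. For $\lambda>0$ and $k\geq1$ we define
\begin{equation}\label{E:DPi}
\begin{aligned}
D_{t,\lambda}&=-\int_0^t\frac{\sin\lambda(t-s)}{\lambda}\,S_s\,ds,\\
\Pi_k&=D_{\tau,\lambda_k}=\frac{(-1)^k}{\lambda_k}\int_0^\tau\sin(\lambda_ks)\,S_s\,ds.
\end{aligned}
\end{equation}
These operators commute with each other, with $P$, and with the propagators. For each $R$, the family $\{D_{t,\lambda}:|t|\le R,\ \lambda>0\}$ is equicontinuous.

We will also use the following identity, which is proved by induction on $m$. If $(P-\lambda^2)w=v$, then
\begin{equation}\label{E:telescope}
w=\lambda^{-2m}P^mw-\sum_{i=0}^{m-1}\lambda^{-2i-2}P^iv\qquad(m\ge1).
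\end{equation}

\begin{lemma}\label{T:identities}
We have
\begin{gather}
S_t=\tS_t(\lambda)+(P-\lambda^2)D_{t,\lambda},\qquad S_\tau=(P-\lambda_k^2)\Pi_k,\label{E:division}\\
\Pi_kS_t-D_{t,\lambda_k}S_\tau=\tS_t(\lambda_k)\,\Pi_k.\label{E:cross}
\end{gather}
Moreover, every $g\in\E(M)$ is given by the following series, which converges in $\E(M)$:
\begin{equation}\label{E:inversion}
g=\frac1\tau S_\tau g+\frac2\tau\sum_{k=1}^\infty(-1)^kP\,\Pi_kg.
\end{equation}
\end{lemma}

\begin{proof}
The function $y(t)=S_tg$ satisfies $y''+\lambda^2y=-(P-\lambda^2)y$, with $y(0)=0$ and $y'(0)=g$. Variation of constants gives the first identity in \eqref{E:division}, and the second is a special case of the first. Multiplying the first by $\Pi_k$, with $\lambda=\lambda_k$, gives \eqref{E:cross}.

The sequence $\Pi_kg$ is bounded, so \eqref{E:telescope} with $m=1$ shows that it is $O(k^{-2})$. Hence the series in \eqref{E:inversion} converges. Since $Py=-y''$, an integration by parts gives
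$$
(-1)^kP\,\Pi_kg=\int_0^\tau\cos(\lambda_ks)\,y'(s)\,ds,
$$
and also $S_\tau g=\int_0^\tau y'(s)\,ds$. Thus, at each point of $M$, the right side of \eqref{E:inversion} is the cosine series of the smooth function $y'$ on $[0,\tau]$, evaluated at $s=0$. Its sum is $y'(0)=g$.
\end{proof}

Formula \eqref{E:inversion} is the operator form of the partial fraction expansion of the cosecant. Suppose now that $\tau\in T$. From the data we form the functions
$$
Y_{t,k}=\Pi_kv_t-D_{t,\lambda_k}v_\tau\qquad(t\in T,\ k\ge1).
$$
For each fixed $t$, they form a bounded sequence in $\E(M)$.

\begin{theorem}\label{T:range}
A family $(f_t)_{t\in T}$ is realizable if and only if there is a bounded sequence $(w_k)_{k\ge1}$ in $\E(M)$ such that
\begin{equation}\label{E:wk}
(P-\lambda_k^2)w_k=v_\tau,\qquad \tS_t(\lambda_k)\,w_k=Y_{t,k}\qquad(t\in T,\ k\geq1).
\end{equation}
In that case a solution of \eqref{E:system} is
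\begin{equation}\label{E:g}
g=\frac1\tau v_\tau+\frac2\tau\sum_{k=1}^\infty(-1)^kPw_k.
\end{equation}
\end{theorem}

\begin{proof}
If $g$ solves \eqref{E:system}, then the sequence $w_k=\Pi_kg$ is bounded, and it satisfies \eqref{E:wk} by \eqref{E:division} and \eqref{E:cross}.

Conversely, let $(w_k)$ be a bounded solution of \eqref{E:wk}. By \eqref{E:telescope} we have $w_k=O(k^{-2})$, so \eqref{E:g} defines an element of $\E(M)$. For $t\in T$, \eqref{E:division} gives
$$
S_tw_k=\tS_t(\lambda_k)w_k+D_{t,\lambda_k}v_\tau=\Pi_kv_t.
$$
Applying $P-\lambda_k^2$, we get $S_tv_\tau=S_\tau v_t$. Therefore
$$
S_tg=\frac1\tau S_\tau v_t+\frac2\tau\sum_k(-1)^kP\,\Pi_kv_t,
$$
and this equals $v_t$ by \eqref{E:inversion}.
\end{proof}

We call $T$ \emph{commensurable} if its differences generate a discrete subgroup of $\R$, and \emph{incommensurable} otherwise. In the second case, for each $k$ there is a time $t(k)\in T$ with $\tS_{t(k)}(\lambda_k)\ne0$, since otherwise $T\subset(\tau/k)\Z$. The criterion then becomes explicit.

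\begin{corollary}\label{T:explicit}
Let $T$ be incommensurable and let $(f_t)_{t\in T}$ be compatible. Then \eqref{E:wk} has the unique solution
$$
w_k=Y_{t(k),k}\big/\tS_{t(k)}(\lambda_k).
$$
The family is realizable if and only if this sequence is bounded in $\E(M)$, and the wave is then unique.
\end{corollary}

\begin{proof}
Fix $k$ and write $r=t(k)$ and $\lambda=\lambda_k$. By \eqref{E:division} and \eqref{E:compat2},
$$
(P-\lambda^2)Y_{r,k}=S_\tau v_r-\bigl(S_r-\tS_r(\lambda)\bigr)v_\tau=\tS_r(\lambda)v_\tau.
$$
Hence $(P-\lambda^2)w_k=v_\tau$. For $t\in T$, \eqref{E:compat2} and \eqref{E:cross} give
$$
S_tY_{r,k}=(\Pi_kS_r-D_{r,\lambda}S_\tau)v_t=\tS_r(\lambda)\Pi_kv_t,
$$
so $S_tw_k=\Pi_kv_t$. It follows from \eqref{E:division} that $\tS_t(\lambda)w_k=S_tw_k-D_{t,\lambda}v_\tau=Y_{t,k}$. Thus $(w_k)$ solves \eqref{E:wk}, and there is clearly no other solution. Theorem \ref{T:range} now gives the criterion. Finally, any solution $g$ of \eqref{E:system} has $\Pi_kg=w_k$, so it is determined by \eqref{E:inversion}.
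\end{proof}

\section{Two Snapshots on a Noncompact Manifold}

In this section $M$ is noncompact. Snapshots at times $0$ and $\tau$ can be prescribed freely exactly when $S_\tau$ is surjective on $\E(M)$. We will need the following theorem of Malgrange and Lax. It applies to $P$ because second order elliptic operators of this kind have the unique continuation property \cite{Aro}.

\begin{theorem}[\cite{Mal}, \cite{Lax}]\label{T:malgrange}
For every $\mu\in\R$, the operator $P-\mu$ is surjective on $\E(M)$. If $\Omega\subset M$ is open and $M\setminus\Omega$ has no compact component, then every solution of $(P-\mu)h=0$ in $\Omega$ is a limit in $\E(\Omega)$ of solutions on $M$.
\end{theorem}

Taking $\Omega$ to be a small ball, we see that $Ph=\lambda_1^2h$ has a nonzero solution on $M$. By \eqref{E:division} it satisfies $S_\tau h=0$, so two snapshots never determine a wave.

We fix relatively compact open sets $\Omega_j$ as in Theorem \ref{T:malgrange}, with $\overline\Omega_j\subset\Omega_{j+1}$ and $\bigcup\Omega_j=M$. They are obtained by filling in the relatively compact complementary components of large smooth domains. The seminorms
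$$
p_j(f)=\max_{m\le j}\,\sup_{\overline\Omega_j}|\nabla^mf|
$$
increase with $j$ and define the topology of $\E(M)$. For compact $K\subset M$ put
$$
d_K(\lambda)=\inf\bigl\{\|(P-\lambda^2)\psi\|:\ \psi\in\D(M),\ \supp\psi\subset K,\ \|\psi\|=1\bigr\}.
$$

\begin{theorem}\label{T:two}
The operator $S_\tau$ is surjective on $\E(M)$ if and only if for every compact set $K$ there is an $N$ such that $d_K(\pi k/\tau)\ge k^{-N}$ for all large integers $k$.
\end{theorem}

\begin{proof}
Suppose that $S_\tau$ is surjective, and let $\psi$ range over the smooth functions supported in $K$. If $f=S_\tau g$, then \eqref{E:division} gives
$$
\Bigl|\int_M f\psi\Bigr|=\Bigl|\int_M(\Pi_kg)\,(P-\lambda_k^2)\psi\Bigr|\le C_f\,\|(P-\lambda_k^2)\psi\|,
$$
with $C_f$ independent of $k$ and $\psi$. By the Banach--Steinhaus theorem, $C_f$ can be replaced by a continuous seminorm of $f$. On a compact model of $K$ this means that, for some $m\geq 0$ and $C$,
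\begin{equation}\label{E:negative}
\|\psi\|_{H^{-2m}}\le C\,\|(P-\lambda_k^2)\psi\|\qquad(k\ge1).
\end{equation}
Suppose that $\|\psi\|=1$ and $\|(P-\lambda_k^2)\psi\|\le1/2$. Then the spectral measure of $\psi$ for $\widehat P$ gives mass at least $3/4$ to $[\lambda_k^2-1,\lambda_k^2+1]$, so $\|\psi\|_{H^{-2m}}\ge ck^{-2m}$. Together with \eqref{E:negative}, this shows that $d_K(\lambda_k)\ge\min(1/2,\,ck^{-2m}/C)$.

Conversely, assume the lower bounds, and let $v\in\E(M)$. We claim that for each $j$ there is a $k_j$ such that, whenever $k\ge k_j$, the equation
\begin{equation}\label{E:helmholtz}
(P-\lambda_k^2)w=v
\end{equation}
has a solution $w\in\E(M)$ with $p_j(w)\le1$.

Let $\Omega=\Omega_{j+1}$ and let $N$ correspond to $K=\overline\Omega$. Let $F\in\E(M)$ and let $k$ be large. The functional $(P-\lambda_k^2)\psi\mapsto\int F\psi$, for $\psi\in\D(\Omega)$, is bounded for the $L^2$ norm by $k^N\|F\|_{L^2(\Omega)}$. Hence there is a $z\in L^2(\Omega)$ with
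$$
(P-\lambda_k^2)z=F\ \text{ in }\Omega,\qquad \|z\|_{L^2(\Omega)}\le k^N\|F\|_{L^2(\Omega)}.
$$
Apply the interior elliptic estimates for $P$ repeatedly to $Pz=F+\lambda_k^2z$. They show that $z$ is smooth and that $p_j(z)\le C_Fk^{N'}$, where the exponent $N'$ does not depend on $F$. Choose $m$ with $2m>N'$ and take $F=P^mv$. Then
$$
w'=\lambda_k^{-2m}z-\sum_{i=0}^{m-1}\lambda_k^{-2i-2}P^iv
$$
solves \eqref{E:helmholtz} in $\Omega$, and $p_j(w')\le1/2$ for large $k$. By Theorem \ref{T:malgrange}, \eqref{E:helmholtz} has a global solution $w''$, and there is a global solution $h$ of the homogeneous equation with $p_j(w'-w''-h)\le1/2$. The function $w=w''+h$ proves the claim.

We may take $k_1<k_2<\cdots$. For $k_j\le k<k_{j+1}$, let $w_k$ be a solution of \eqref{E:helmholtz} with $p_j(w_k)\le1$. For $k<k_1$, let $w_k$ be any solution. Then $p_j(w_k)\le1$ for all $k\ge k_j$, so $(w_k)$ is bounded. When $T=\{0,\tau\}$, the second group of equations in \eqref{E:wk} reads $0=0$. Theorem \ref{T:range} therefore shows that $v\in S_\tau\E(M)$.
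\end{proof}

We say that $M$ is \emph{nontrapping} if no geodesic $\gamma\colon\R\to M$ stays in a compact set. Every Cartan--Hadamard manifold is nontrapping, and hence so are the noncompact spaces considered in \cite{GWKC}.

\begin{theorem}\label{T:dichotomy}
Let $\mathcal B$ be the set of all $\tau>0$ for which $S_\tau$ is not surjective on $\E(M)$.
\begin{enumerate}[(a)]
\item The set $\mathcal B$ has Hausdorff dimension zero.
\item If $d_K(\omega_j)=O(\omega_j^{-\infty})$ for some compact set $K$ and some sequence $\omega_j\to\infty$, then $\mathcal B$ contains a dense $G_\delta$ subset of $(0,\infty)$. Otherwise $\mathcal B$ is empty.
\item If $M$ is nontrapping, then $\mathcal B$ is empty.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $K$, a compact model of $K$, and a compact interval $I\subset(0,\infty)$. If $\tau\in I$ and $d_K(\pi k/\tau)<k^{-N}$, then $(\pi k/\tau)^2$ lies within $k^{-N}$ of an eigenvalue of $\widehat P$. By Weyl's law only $O(k^n)$ eigenvalues can occur. So $\tau$ lies in a union of $O(k^n)$ intervals of length $O(k^{-N})$. The set of $\tau\in I$ for which this happens for infinitely many $k$ has dimension at most $(n+1)/N$. Let $N\to\infty$, take a countable union over $K$ and $I$, and apply Theorem \ref{T:two}.

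(b) The second assertion is immediate from Theorem \ref{T:two}. For the first, consider
$$
G=\bigcap_{J\ge1}\ \bigcup_{j\ge J}\ \bigcup_{k\ge1}\bigl\{\tau>0:|\pi k/\tau-\omega_j|<\omega_j^{-j}\bigr\}.
$$
The $J$-th set in this intersection is open. It is also dense, because it contains $\pi k/\omega_j$ for all $k\geq1$ and $j\ge J$. So $G$ is a dense $G_\delta$. Since $d_K(\lambda)\le d_K(\omega)+|\lambda^2-\omega^2|$, the condition of Theorem \ref{T:two} fails for every $\tau\in G$.

(c) Let $L=\partial_t^2+P$, and let $\mathcal F$ be the Fr\'echet space of all $w\in L^2_{\rm loc}(M\times\R)$ that are supported in $K\times\R$ and satisfy $Lw\in L^2_{\rm loc}$. Such a $w$ is microlocally in $H^2$ off the characteristic set of $L$. By H\"ormander's theorem \cite[Theorem 26.1.4]{Hor}, it is microlocally in $H^1$ either at all points of a given null bicharacteristic or at none. Since every geodesic leaves $K$, the first alternative holds. Hence $\mathcal F\subset H^1_{\rm loc}$. By the closed graph theorem, there are $C$ and $R$ such that
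$$
\|\partial_tw\|_{L^2(M\times[0,1])}\le C\bigl(\|w\|_{L^2(M\times[-R,R])}+\|Lw\|_{L^2(M\times[-R,R])}\bigr)
$$
for $w\in\mathcal F$. Taking $w=e^{i\lambda t}\psi$, we obtain $\lambda\le C'(1+d_K(\lambda))$. Now apply (b).
\end{proof}

\begin{remark}
The first case of (b) does occur. Give $\R^2$ a metric that is Euclidean outside a compact set, and in which some annulus is isometric to a band around the equator of the unit sphere $S^2\subset\R^3$. Let $V=0$. Multiply the spherical harmonic $(x_1+ix_2)^l$ by a cutoff that is supported in the band and equals $1$ near the equator. The resulting functions show that $d_K(\sqrt{l(l+1)})$ is exponentially small in $l$, where $K$ is the support of the cutoff. So the two-snapshot problem on this plane is not always solvable, for a residual set of times. If instead $V=1/4$, the frequencies become $l+1/2$, and $2\pi\in\mathcal B$.
\end{remark}

\section{Waves with Three or More Given Snapshots}

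The arithmetic condition that governs the general problem is the following one.

\begin{definition}\label{D:liouville}
We call $T$ a \emph{Liouville set} if there is a sequence $\omega_j\to\infty$ such that
\begin{equation}\label{E:liouville}
\sin\bigl(\omega_j(t-s)\bigr)=O(\omega_j^{-\infty})\qquad\text{for all }s,t\in T.
\end{equation}
The implied constants may depend on $s$ and $t$.
\end{definition}

Let $0,\tau\in T$ with $\tau>0$. Then \eqref{E:liouville} forces $\omega_j=\lambda_{k_j}+O(\omega_j^{-\infty})$ for some integers $k_j$, so we may assume that $\omega_j=\lambda_{k_j}$. Thus $T$ is a Liouville set exactly when there are integers $k_j\to\infty$ such that
$$
\operatorname{dist}(k_jt/\tau,\Z)=O(k_j^{-\infty})\qquad\text{for every }t\in T.
$$
A closely related notion, with the same name, is studied in \cite{KTW}. Commensurable sets are Liouville sets, and $\{0,1,\alpha\}$ is a Liouville set if and only if $\alpha$ is rational or a Liouville number.

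\begin{theorem}\label{T:main}
Let $M$ be a noncompact connected complete Riemannian manifold, let $V$ be any smooth real potential, and let $T\subset\R$ have at least three points. Then every compatible family $(f_t)_{t\in T}$ is realizable if and only if $T$ is not a Liouville set. In that case the wave is unique, and its initial velocity is given by \eqref{E:g} and Corollary \ref{T:explicit}.
\end{theorem}

\begin{remark}
Even for four times in $\R^n$, the criterion cannot be checked on triples. The Liouville numbers form a dense $G_\delta$. Hence there is an $\alpha$ such that $\alpha$, $\alpha+\sqrt2$, $\alpha/\sqrt2$ and $(\alpha-1)/\sqrt2$ are all Liouville numbers. Every three-point subset of $T=\{0,1,\alpha,\alpha+\sqrt2\}$ is then a Liouville set. But $T$ is not, since its differences include $1$ and $\sqrt2$.
\end{remark}

The proof of Theorem \ref{T:main} occupies the next three subsections.

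\subsection{The Case When $T$ Is Not a Liouville Set}

This part does not use the noncompactness of $M$. The set $T$ is incommensurable. Let $(f_t)$ be compatible, and let $(w_k)$ be the sequence of Corollary \ref{T:explicit}. We must show that it is bounded.

If it is not, then $p(w_{k_j})\to\infty$ for some continuous seminorm $p$ and some sequence $k_j\to\infty$. Put $\omega_j=\lambda_{k_j}$ and fix $m\ge1$. The sum in \eqref{E:telescope} stays bounded, so
$$
p(P^mw_{k_j})\ge\omega_j^{2m}\qquad\text{for large }j.
$$
On the other hand, for each $t\in T$, \eqref{E:wk} gives
$$
|\tS_t(\omega_j)|\;p(P^mw_{k_j})=p(P^mY_{t,k_j})\le C_{t,m}.
$$
Since $m$ is arbitrary, $\sin(\omega_jt)=O(\omega_j^{-\infty})$ for every $t\in T$. This implies \eqref{E:liouville}, a contradiction. So the family is realized by a unique wave.

\subsection{The Case When $T$ Is an Incommensurable Liouville Set}

In \cite{GWKC} the counterexamples are built from plane waves. The next lemma is a substitute for plane waves on an arbitrary noncompact manifold. The point is that every large frequency occurs, and that $B$ can be kept fixed while $K$ grows.

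\begin{lemma}\label{T:beams}
Let $M$ be noncompact, and let $B\subset K\subset M$, with $B$ open and nonempty and $K$ compact. For all large $\lambda$ there are functions $\phi_\lambda\in\D(M)$, supported in a fixed compact set, such that
\begin{enumerate}[(i)]
\item $\|\phi_\lambda\|_{L^2(B)}\ge c$, where $c>0$ is independent of $\lambda$;
\item $\|\phi_\lambda\|_{H^s}=O(\lambda^s)$ for every $s\ge0$;
\item $(P-\lambda^2)\phi_\lambda$ and each of its derivatives are $O(\lambda^{-\infty})$, uniformly on $K$.
\end{enumerate}
\end{lemma}

We defer the proof to \S\ref{S:beams}, and use the lemma to construct a compatible family that is not realizable.

Let $\omega_j=\lambda_{k_j}$ satisfy \eqref{E:liouville}, and let $B=\Omega_1$. For each $j$, apply Lemma \ref{T:beams} with $K=\overline\Omega_j$, together with the Sobolev embedding theorem. After passing to a subsequence that grows fast enough, we have $k_1<k_2<\cdots$, and there are functions $g_j\in\E(M)$ such that
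$$
\|g_j\|_{L^2(B)}=\omega_j^3,\qquad\sup_{\overline\Omega_j}|\nabla^mg_j|\le\omega_j^{m+n+4}\quad(m\le j),\qquad p_j(r_j)\le\omega_j^{-j},
$$
where $r_j=(P-\omega_j^2)g_j$. So each continuous seminorm of $g_j$ is bounded by a power of $\omega_j$, while $r_j=O(\omega_j^{-\infty})$ in $\E(M)$. By \eqref{E:division},
\begin{equation}\label{E:Sg}
S_tg_j=\tS_t(\omega_j)g_j+D_{t,\omega_j}r_j.
\end{equation}
For $t\in T$ both terms on the right are $O(\omega_j^{-\infty})$. Hence the series
$$
f_t=\sum_{j=1}^\infty S_tg_j\qquad(t\in T)
$$
converge in $\E(M)$. We have $f_0=0$, so $v_t=f_t$, and \eqref{E:compat2} holds term by term. The family is therefore compatible.

By \eqref{E:cross}, the sequence attached to this family in Corollary \ref{T:explicit} is $w_k=\sum_j\Pi_kg_j$. Insert \eqref{E:Sg} into the integral \eqref{E:DPi} for $\Pi_k$. The functions $\sin(\lambda_ks)$ are orthogonal on $[0,\tau]$, so
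$$
\Pi_kg_j=\delta_{k,k_j}\frac{(-1)^k\tau}{2\omega_j^2}\,g_j+\frac{(-1)^k}{\lambda_k}\int_0^\tau\sin(\lambda_ks)\,D_{s,\omega_j}r_j\,ds.
$$
By equicontinuity, the sum over $j$ of the last terms is bounded in $\E(M)$, uniformly in $k$. It follows that
$$
\|w_{k_j}\|_{L^2(B)}\ge\frac\tau2\,\omega_j-C\longrightarrow\infty.
$$
By Corollary \ref{T:explicit}, the family $(f_t)$ is not realizable.

\subsection{The Case When $T$ Is Commensurable}

Let $\tau\Z$ be the group generated by $T$, where now $\tau>0$ need not belong to $T$. Put $\Lambda=\{p\in\Z:p\tau\in T\}$ and $\Psi_p=U_{p-1}(S_\tau')$. By \eqref{E:trig}, every realizable family satisfies
\begin{equation}\label{E:strong}
\Psi_pv_{q\tau}=\Psi_qv_{p\tau}\qquad(p,q\in\Lambda).
\end{equation}
For three times this is the stronger compatibility condition of \cite{GWKC}.

Suppose that $M$ is noncompact and that $\Lambda$ contains distinct nonzero integers $p$ and $q$. Take $h\ne0$ with $Ph=\lambda_1^2h$. Put $f_{p\tau}=h$, and $f_t=0$ for all other $t\in T$. This family is compatible, because $S_th=0$ for $t\in\tau\Z$. It violates \eqref{E:strong}, because $S_\tau'h=-h$ and so $\Psi_qh=\pm qh\ne0$. This completes the proof of Theorem \ref{T:main}.

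With \eqref{E:strong} in place of compatibility, the problem reduces to that of two snapshots. The algebraic argument is the one used for three times in \cite{GWKC} and \cite{Trees}.

\begin{theorem}\label{T:commensurable}
Let $T$ generate the group $\tau\Z$, and let $M$ be compact or noncompact. Every family satisfying \eqref{E:strong} is realizable if and only if $S_\tau$ is surjective on $\E(M)$. In particular, this is the case for all $\tau$ if $M$ is nontrapping.
\end{theorem}

\begin{proof}
For $p\neq0$, the zeros of $U_{p-1}$ are the numbers $\cos\theta$ with $0<\theta<\pi$ and $p\theta\in\pi\Z$. Since $\Lambda$ generates $\Z$, the polynomials $U_{p-1}$ with $p\in\Lambda$ have no common zero. So there is a finite relation $\sum_pA_pU_{p-1}=1$ with polynomial coefficients $A_p$.

Given \eqref{E:strong}, put $v=\sum_pA_p(S_\tau')v_{p\tau}$. Then $v_{q\tau}=\Psi_qv$ for all $q\in\Lambda$. By \eqref{E:trig} and the same relation, \eqref{E:system} is equivalent to the single equation $S_\tau g=v$. Every $v\in\E(M)$ arises in this way, namely from the family $f_{q\tau}=\Psi_qv$. The last assertion follows from Theorem \ref{T:dichotomy}(c).
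\end{proof}

\subsection{The Loss of Derivatives}

If $u_0=0$ and the initial velocity is in $L^2_{\rm loc}$, then the snapshots are in $H^1_{\rm loc}$. For finite $T$ we can say exactly how many further derivatives are needed to go back.

\begin{theorem}\label{T:loss}
Let $M$ be noncompact, let $T$ be finite with $0,\tau\in T$ and $\tau>0$, and let $\sigma\ge0$. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item There is a $c>0$ such that $\max_{t\in T}|\sin(\pi kt/\tau)|\ge ck^{-\sigma}$ for all $k\ge1$.
\item For every $\rho\in\D(M)$ there are $\rho'\in\D(M)$ and $C>0$ such that every wave satisfies
$$
\|\rho\,\partial_tu(\cdot,0)\|\le C\sum_{t\in T}\|\rho'u_t\|_{H^{1+\sigma}}.
$$
\end{enumerate}
\end{theorem}

If $T$ has $m+2\geq3$ points, Dirichlet's approximation theorem shows that (a) requires $\sigma\ge1/m$. It holds with $\sigma=1/m$ precisely when the $m$ ratios $t/\tau$, for $t\neq0,\tau$, form a badly approximable vector.

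\begin{proof}
Assume (b), with $\rho=1$ on a ball $B$. By equicontinuity there are a compact set $K\supset B$ and an integer $l$ such that $\|\rho'D_{t,\lambda}f\|_{H^{1+\sigma}}\le C\|f\|_{C^l(K)}$ for $t\in T$ and $\lambda>0$. Apply (b) to the wave $u_t=S_t\phi_{\lambda_k}$, where $\phi_\lambda$ is given by Lemma \ref{T:beams}. By \eqref{E:division},
$$
c\le C\lambda_k^{\sigma}\sum_{t\in T}|\sin(\lambda_kt)|+O(k^{-\infty}).
$$
This gives (a) for large $k$. If the maximum in (a) vanished for one $k$, it would vanish for all multiples of $k$. So (a) holds for all $k$.

Assume (a). We first construct even entire functions $F_t$, for $t\in T$, such that for some $C$ and $R$,
\begin{equation}\label{E:bezout}
\sum_{t\in T}F_t\tS_t=1,\qquad|F_t(z)|\le C(1+|z|)^{1+\sigma}e^{R|\operatorname{Im}z|}.
\end{equation}
Let $\theta_0$ be the Fourier transform of an even test function on $\R$ with integral $1$, and let $\theta=\tau^{-1}\tS_\tau\theta_0$. Then $\theta(0)=1$, $\theta(\pm\lambda_k)=0$ for $k\geq1$, and $|\theta(z)|\le C_N(1+|z|)^{-N}e^{R_0|\operatorname{Im}z|}$ for all $N$. For $k\ge1$, choose $t(k)\in T$ with $|\tS_{t(k)}(\lambda_k)|\ge c'k^{-1-\sigma}$. Necessarily $t(k)\neq\tau$. For $t\ne\tau$ put
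$$
F_t(z)=\sum_{k:\,t(k)=t}\frac{\theta(z-\lambda_k)+\theta(z+\lambda_k)}{\tS_t(\lambda_k)}.
$$
These functions satisfy the bound in \eqref{E:bezout}. The function $E=1-\sum_{t\ne\tau}F_t\tS_t$ vanishes at every $\pm\lambda_k$, and it is $O\bigl((1+|z|)^\sigma e^{R|\operatorname{Im}z|}\bigr)$ for suitable $R$. Therefore $F_\tau=E/\tS_\tau$ is even and entire. Outside the discs of radius $\pi/(4\tau)$ about the points $\pm\lambda_k$, we have $|\tS_\tau(z)|\ge c(1+|z|)^{-1}$. So $F_\tau$ satisfies the bound in \eqref{E:bezout} outside these discs, and also inside them by the maximum principle.

Now work on a compact model of a large compact set containing $\supp\rho$. By the spectral theorem, $F_t(\widehat P^{1/2})$ is bounded from $H^{1+\sigma}$ to $L^2$. By the Paley--Wiener--Schwartz theorem, it is obtained by pairing $s\mapsto\cos(s\widehat P^{1/2})$ with a distribution supported in $[-R,R]$. Hence it enlarges supports by at most $R$. Let $\rho_1\in\D(M)$ equal $1$ near the closed $R$-neighborhood of $\supp\rho$, and let $g=\partial_tu(\cdot,0)$. By \eqref{E:bezout} and finite propagation speed,
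$$
\rho g=\sum_{t\in T}\rho\,F_t(\widehat P^{1/2})\,\rho_1S_tg=\sum_{t\in T}\rho\,F_t(\widehat P^{1/2})\,\rho_1(u_t-S_t'u_0).
$$
If $\rho'=1$ on a large enough compact set, then $\|\rho_1S_t'u_0\|_{H^{1+\sigma}}\le C\|\rho'u_0\|_{H^{1+\sigma}}$ for $t\in T$, and (b) follows.
\end{proof}

\subsection{Proof of Lemma \ref{T:beams}}\label{S:beams}

Approximate solutions concentrated along a segment of a bicharacteristic are classical; see \cite{DH} and \cite{Ral}. We give a construction that shows the lower bound (i) at every frequency. First we need a suitable geodesic, which comes from the argument of the Poincar\'e recurrence theorem.

\emph{Step 1: the geodesic.} We claim that there are a unit speed geodesic $\gamma$ and numbers $a<0<b$ such that
\begin{equation}\label{E:geodesic}
\gamma(0)\in B,\qquad\gamma(a),\gamma(b)\notin K,\qquad\dot\gamma(t)\ne\dot\gamma(0)\quad\text{for }t\in[a,b]\setminus\{0\}.
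\end{equation}
The last condition is meant in the unit tangent bundle.

Let $\Phi_t$ be the geodesic flow, and let $\Sigma$ be the set of unit vectors over $K$. By the Hopf--Rinow theorem, some geodesic joins a point of $B$ to a point outside $K$. So there are $b>0$ and a nonempty open set $W$ of unit vectors over $B$ such that $\Phi_bW\cap\Sigma=\emptyset$. Suppose that $\Phi_{-t}W\subset\Sigma$ for all $t\ge0$. If $\Phi_{-ib}W$ met $\Phi_{-jb}W$ for some $0\le i<j$, then $\Phi_bW$ would meet $\Phi_{-(j-i-1)b}W\subset\Sigma$, which is impossible. So the sets $\Phi_{-jb}W$, for $j\geq0$, are disjoint subsets of $\Sigma$. They all have the same positive Liouville measure, while $\Sigma$ has finite measure. This contradiction shows that some geodesic starting in $W$ leaves $K$ in both directions.

If this geodesic is not periodic, it satisfies \eqref{E:geodesic}. If it has least period $l$, choose $b\in(0,l)$ with $\gamma(b)\notin K$, and put $a=b-l$.

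Now choose $\chi\in\D((a,b))$ with $\chi=1$ near $0$ and $\gamma(t)\notin K$ for $t\in\supp\chi'$.

\emph{Step 2: a wave packet.} We work on a compact model of $K\cup\gamma([a,b])$, and identify vectors with covectors. From now on $\Phi_t$ is the geodesic flow of $\widehat M$. Let $Q=\max(\widehat P,1)^{1/2}$. Then $Q^2-\widehat P$ is smoothing, and $Q$ is a classical pseudodifferential operator of order $1$ with principal symbol $|\xi|$ \cite{See}. The group $e^{-itQ}$ preserves each of the Sobolev norms $\|f\|_s=\|Q^sf\|$.

We use two standard facts, Egorov's theorem and the asymptotic expansion lemma \cite[Ch.~VIII]{Tay}.
\begin{itemize}
\item Let $A$ and $A'$ be pseudodifferential operators of order $0$. If $\Phi_t(\operatorname{WF}'A)$ is disjoint from $\operatorname{WF}'A'$ for all $t$ in a compact set, then $A'e^{-itQ}A$ is smoothing, uniformly for these $t$.
\item Let $\nu_\lambda=\alpha e^{i\lambda r}$, where $\alpha$ and $r$ are smooth, $r$ is real, and $|dr|=1$ near $\supp\alpha$. Then $\|\nu_\lambda\|_s=O(\lambda^s)$ for all real $s$, and $\|Q\nu_\lambda-\lambda\nu_\lambda\|=O(1)$. Moreover $A\nu_\lambda-\nu_\lambda=O(\lambda^{-\infty})$ in $\E(\widehat M)$ if $A$ is microlocally the identity near $\{(x,dr(x)):x\in\supp\alpha\}$.
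\end{itemize}

Take geodesic polar coordinates centered at $\gamma(-\delta)$, with $\delta>0$ small, and subtract $\delta$ from the radial variable. This gives coordinates $(r,y)$, for $|r|,|y|<2\epsilon$, on a subset of $B$. In them $\gamma(r)=(r,0)$, the metric is $dr^2+h(r,y,dy)$, and the volume element is $J\,dr\,dy$ with $J>0$. We may assume that $\chi=1$ on $[-\epsilon,\epsilon]$.

Let $\kappa\in\E(\widehat M)$ equal $1$ near $K$ and vanish near $\gamma(\supp\chi')$. By \eqref{E:geodesic} and compactness, $\dot\gamma(0)$ has a compact neighborhood $\mathcal U$ in the unit sphere bundle with two properties. First, $\Phi_t\mathcal U$ lies over the complement of $\supp\kappa$ for $t\in\supp\chi'$. Second, $\Phi_t\mathcal U\cap\mathcal U=\emptyset$ for $t\in[a,b]$ with $|t|\ge\epsilon$.

Choose a nonzero smooth function $\beta\ge0$, supported in $|r|,|y|<\epsilon$ and so close to the origin that $dr$ lies in the interior of $\mathcal U$ over $\supp\beta$. Put
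$$
\nu_\lambda=J^{-1/2}\beta(r,y)\,e^{i\lambda r}.
$$
Choose $A$ of order $0$ with $\operatorname{WF}'A\subset\mathcal U$, such that $A\nu_\lambda-\nu_\lambda=O(\lambda^{-\infty})$. A smoothing operator maps $\nu_\lambda$ to $O(\lambda^{-\infty})$, since $\|\nu_\lambda\|_{-N}=O(\lambda^{-N})$ for all $N$. Apply this to $\kappa e^{-itQ}A$ and to $A^*e^{-itQ}A$. We obtain, uniformly in $t$,
\begin{align}
\kappa\,e^{-itQ}\nu_\lambda&=O(\lambda^{-\infty})\ \text{ in }\E(\widehat M)&&(t\in\supp\chi'),\label{E:escape}\\
\langle e^{-itQ}\nu_\lambda,\nu_\lambda\rangle&=O(\lambda^{-\infty})&&(t\in[a,b],\ |t|\ge\epsilon).\label{E:noreturn}
\end{align}

\emph{Step 3: the quasimode.} Define
$$
\phi_\lambda=\int\chi(t)\,e^{i\lambda t}e^{-itQ}\nu_\lambda\,dt.
$$
Then $\|\phi_\lambda\|_s=O(\lambda^s)$ for all real $s$. This gives (ii), and also $(Q^2-\widehat P)\phi_\lambda=O(\lambda^{-\infty})$. Two integrations by parts give
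$$
(Q^2-\lambda^2)\phi_\lambda=-\int(\chi''+2i\lambda\chi')\,e^{i\lambda t}e^{-itQ}\nu_\lambda\,dt,
$$
so (iii) follows from \eqref{E:escape}.

To prove (i), we consider for $|t|\le\epsilon$ the function
$$
z(t)=J^{-1/2}\beta(r-t,y)\,e^{i\lambda(r-t)}.
$$
The operator $J^{1/2}\Delta J^{-1/2}-\partial_r^2$ contains no derivatives in $r$, and $\partial_t^2-\partial_r^2$ annihilates $J^{1/2}z$. Hence $\|(\partial_t^2+Q^2)z\|=O(1)$. Furthermore, $z(0)=\nu_\lambda$ and $\|\partial_tz(0)+iQ\nu_\lambda\|=O(1)$. The energy inequality for $\partial_t^2+Q^2$ now gives
$$
\|e^{-itQ}\nu_\lambda-z(t)\|_1=O(1)\qquad(|t|\le\epsilon).
$$
Since $\|\nu_\lambda\|_{-1}=O(\lambda^{-1})$, it follows that
$$
e^{i\lambda t}\langle e^{-itQ}\nu_\lambda,\nu_\lambda\rangle=\int\beta(r-t,y)\,\beta(r,y)\,dr\,dy+O(\lambda^{-1})\qquad(|t|\le\epsilon).
$$
Combining this with \eqref{E:noreturn}, we find that
$$
\lim_{\lambda\to\infty}\langle\phi_\lambda,\nu_\lambda\rangle=\int_{-\epsilon}^\epsilon\int\beta(r-t,y)\,\beta(r,y)\,dr\,dy\,dt>0.
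$$
The function $\nu_\lambda$ is supported in $B$, and its norm does not depend on $\lambda$. This proves (i). Finally, we multiply $\phi_\lambda$ by a fixed cutoff that equals $1$ near $K$ and is supported in the common part of $M$ and $\widehat M$. The result is a function on $M$ with the required properties.\qed

\section{The Snapshot Problem for Compact Manifolds}

Lemma \ref{T:beams} says that on a noncompact manifold every large frequency can produce a small denominator. On a compact manifold only the eigenfrequencies can. The proof of the next statement is the eigenfunction argument used for two snapshots on spheres in \cite[\S5]{GWKC}.

\begin{proposition}\label{T:compact}
Let $M$ be compact, let $T$ have at least two points, and let $\mathcal S$ be the set of square roots of the positive eigenvalues of $P$. Every compatible family on $T$ is realizable if and only if both of the following hold.
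\begin{enumerate}[(a)]
\item No $\omega\in\mathcal S$ satisfies $\sin(\omega(t-s))=0$ for all $s,t\in T$.
\item No sequence $\omega_j\to\infty$ in $\mathcal S$ satisfies \eqref{E:liouville}.
\end{enumerate}
The wave is then unique.
\end{proposition}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of eigenfunctions of $P$, with eigenvalues $\mu_i$. Then $S_te_i=\tS_t(\sqrt{\mu_i})e_i$, and this multiplier is nonzero if $\mu_i\le0$ and $t\ne0$. By Weyl's law, $\sum c_ie_i$ is smooth exactly when $c_i=O(\mu_i^{-\infty})$.

Suppose that (a) fails for $\omega=\sqrt{\mu_i}$. Put $f_t=e_i$ for one nonzero $t\in T$, and $f_t=0$ for the others. This family is compatible, but it is not realizable, because the range of each $S_t$ with $t\in T$ is orthogonal to $e_i$.

Suppose now that (a) holds. By \eqref{E:compat2}, a compatible family determines unique numbers $c_i$ such that
$$
\langle v_t,e_i\rangle=\tS_t(\sqrt{\mu_i})\,c_i\qquad(t\in T).
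$$
The family is realizable if and only if $c_i=O(\mu_i^{-\infty})$, and then $g=\sum c_ie_i$. If this decay fails, then $|c_i|\ge\mu_i^{-N}$ along a subsequence, for some $N$. Since each $v_t$ is smooth, the numbers $\sqrt{\mu_i}$ satisfy \eqref{E:liouville} along that subsequence, so (b) fails. Conversely, suppose that (b) fails for an increasing sequence $\omega_j=\sqrt{\mu_{i_j}}$. Then the functions $f_t=\sum_j\tS_t(\omega_j)e_{i_j}$, for $t\in T$, are smooth and compatible. For this family $c_{i_j}=1$ for all $j$, so it is not realizable.
\end{proof}

Taking $T=\{0,\tau\}$ in Proposition \ref{T:compact} decides when $S_\tau$ is surjective, and Theorem \ref{T:commensurable} then covers the stronger conditions \eqref{E:strong}. Together with Theorems \ref{T:two} and \ref{T:main}, this determines, for every connected complete manifold and every set of times, whether the compatibility conditions suffice.

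\end{document}
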